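\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trh}{\operatorname{Tr}^{\hbar}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mcm}{\mathbf{M}_{\mathrm{cm}}}
\newcommand{\Mqm}{\mathbf{M}_{\mathrm{qm}}}
\newcommand{\Mh}{\mathbf{M}^{\hbar}}
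\newcommand{\pp}{\mathsf{p}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}

\title[Second-order asymptotics for white dwarfs]{Second-order semiclassical asymptotics for Hartree-Fock white dwarfs up to the Chandrasekhar mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the semiclassical limit of ground states of the relativistic gravitational Hartree-Fock energy. Hong, Jin and Seok \cite{HJS} proved their convergence, without a rate, to the fermionic Vlasov-Poisson ground state when the mass is below a threshold given by a Lieb-Thirring type constant. For every mass below the Chandrasekhar mass $\Mcm$, we prove that the two ground energies differ by $\mathfrak c\hbar^2+o(\hbar^2)$ with an explicit $\mathfrak c>0$, and that densities and potentials converge strongly with error $o(\hbar)$. We also show that the Hartree-Fock limit mass equals $\Mcm(1+\frac{116\pi^2}{9}\hbar^2+o(\hbar^2))$. At the mass $\Mcm$ itself, where the classical problem has no minimizer, quantum minimizers exist and collapse at the length scale $\hbar$.
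\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds and setup}
In a white dwarf, gravity is balanced by the Pauli principle. Chandrasekhar \cite{C} found that for relativistic fermions this balance is possible only up to a limit mass, and Lieb and Yau \cite{LY} derived his theory from many-body quantum mechanics. Hong, Jin and Seok \cite{HJS} compared a quantum and a kinetic mean-field model of such a star as $\hbar\to0$. Here we find the first quantum correction in this comparison, for all masses up to and including the limit mass, and the first correction to the limit mass itself.

We keep the normalizations of \cite{HJS}. The kinetic energy of a particle is
\[
T_m(p)=\sqrt{m^2+|p|^2}-m .
\]
The physical model has $m=1$, while $m=0$ governs the limit mass. We write
\[
D(\rho)=\frac12\iint\frac{\rho(x)\rho(x')}{|x-x'|}\,dx\,dx'.
\]

\subsubsection{Relativistic Hartree-Fock formulation}
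Let $\pp=-i\hbar\nabla$ and $\Trh=(2\pi\hbar)^3\Tr$. A \emph{state} is an operator $0\le\gamma\le1$ on $L^2(\R^3)$ whose mass $\Trh\gamma$ and massless kinetic energy $\cK(\gamma)=\Trh(|\pp|\gamma)$ are finite. Its density, potential, exchange operator and Wigner function are
\begin{gather*}
\rho_\gamma(x)=(2\pi\hbar)^3\gamma(x,x),\qquad \Phi_\gamma=-\frac1{|x|}*\rho_\gamma,\qquad X_\gamma(x,x')=\frac{(2\pi\hbar)^3\gamma(x,x')}{|x-x'|},\\
\cW_\gamma(x,p)=\int\gamma(x+\tfrac z2,x-\tfrac z2)e^{-ip\cdot z/\hbar}\,dz .
\end{gather*}
With $\Ex(\gamma)=\frac12\Trh(X_\gamma\gamma)$, the Hartree-Fock energy and the ground energy are
\[
\cE_m^\hbar(\gamma)=\Trh\big(T_m(\pp)\gamma\big)-D(\rho_\gamma)+\Ex(\gamma),\qquad
E^\hbar(M)=\inf\big\{\cE_1^\hbar(\gamma):\Trh\gamma=M\big\}.
\]
The \emph{Hartree-Fock limit mass} is $\Mh=\sup\{M:E^\hbar(M)>-\infty\}$.

\subsubsection{Relativistic Vlasov-Poisson formulation}
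A \emph{distribution} is a function $0\le f(x,p)\le 1$ for which $\cM(f)=\iint f$ and $\cK(f)=\iint|p|f$ are finite. We put $\rho_f=\int f\,dp$, $\Phi_f=-|x|^{-1}*\rho_f$ and
\[
\cE_m(f)=\iint T_m(p)f\,dx\,dp-D(\rho_f),\qquad E(M)=\inf\big\{\cE_1(f):\cM(f)=M\big\}.
\]
The \emph{Chandrasekhar mass} $\Mcm$ is the largest constant such that
\begin{equation}\label{eq:Mcm}
D(\rho_f)\le\big(\cM(f)/\Mcm\big)^{2/3}\cK(f)\quad\text{for all distributions }f .
\end{equation}
We use the following known description of the classical ground states.

\begin{theorem}[\cite{JS,LO,LY}]\label{thm:classical}
\leavevmode
\begin{enumerate}[$(i)$]
\item If $0<M<\Mcm$, then $E(M)<0$, and $E(M)$ has a minimizer $\cQ$, unique up to translations.
\item There is a distribution $\cQ_*$ with $\cM(\cQ_*)=\Mcm$ and $\cE_0(\cQ_*)=0$ (the Lane-Emden profile). It is unique up to translations and the dilations $f\mapsto f(\Lambda x,p/\Lambda)$.
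\end{enumerate}
After a translation, each of these has a bounded, radially decreasing, compactly supported density, and satisfies $f=\one(T_m(p)+\Phi_f(x)<\mu)$ for some $\mu<0$, with $m=1$ and $m=0$ respectively.
\end{theorem}

\subsection{Statement of the main results}
The main theorem of \cite{HJS} concerns masses $M<\Mqm$, where $\Mqm\le\Mcm$ is defined by the analogue of \eqref{eq:Mcm} for states. It asserts that $E^\hbar(M)\to E(M)$, that the densities of minimizers converge weakly, and that their potentials converge in $\dot H^1\cap C^1$. Our first result covers the whole subcritical range and identifies the error in the energy.

\begin{theorem}[Subcritical masses]\label{thm:main}
Let $0<M<\Mcm$, and let $P=(\frac{3}{4\pi}\rho_\cQ)^{1/3}$ be the Fermi momentum of $\cQ$. Then $E^\hbar(M)$ has a minimizer for all small $\hbar$, and
\begin{equation}\label{eq:main}
E^\hbar(M)=E(M)+8\pi^3\hbar^2\int_{\R^3}P^4\Big(1+\frac{3+2P^2}{27(1+P^2)}\Big)dx+o(\hbar^2).
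\end{equation}
After suitable translations, every family of minimizers $\cQ_\hbar$ satisfies
\[
\left\{\begin{aligned}
&\|\rho_{\cQ_\hbar}-\rho_\cQ\|_{L^q}=o(\hbar)\quad(1\le q<\infty),\qquad \|\rho_{\cQ_\hbar}-\rho_\cQ\|_{L^\infty}=O(\hbar),\\
&\|\Phi_{\cQ_\hbar}-\Phi_\cQ\|_{\dot H^1\cap C^1}=o(\hbar),\\
&\|\cW_{\cQ_\hbar}-\cQ\|_{L^2(\R^6)}\to0 .
\end{aligned}\right.
\]
\end{theorem}

The second result treats all remaining masses. Put $\beta=\frac{232\pi^2}{27}$, and fix the dilation of $\cQ_*$ by
\begin{equation}\label{eq:J}
J:=\iint|p|^{-1}\cQ_*\,dx\,dp=2\beta\,\cK(\cQ_*).
\end{equation}

\begin{theorem}[Critical mass]\label{thm:critical}
\leavevmode
\begin{enumerate}[$(i)$]
\item As $\hbar\to0$,
\[
\Mh=\Mcm\Big(1+\frac{116\pi^2}{9}\hbar^2+o(\hbar^2)\Big).
\]
\item For small $\hbar$, $E^\hbar(\Mcm)$ has a minimizer, and $E^\hbar(\Mcm)=-\Mcm+J\hbar+o(\hbar)$. After translations, every family of minimizers satisfies $\cW_{\cQ_\hbar}(\hbar x,p/\hbar)\to\cQ_*(x,p)$ in $L^2(\R^6)$.
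\item Let $\kappa_N$ be the infimum, over orthogonal projections $\gamma$ of rank $N$, of
\[
2\Tr(\sqrt{-\Delta}\,\gamma)\Big/\iint\frac{\gamma(x,x)\gamma(x',x')-|\gamma(x,x')|^2}{|x-x'|}\,dx\,dx' .
\]
Then, with $\tau_c=2\pi\Mcm^{2/3}\approx2.677$,
\[
\kappa_N=\tau_cN^{-2/3}+\frac{29}{27\pi}\tau_c^2N^{-4/3}+o(N^{-4/3}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}[$(i)$]
\item The leading terms were known. For the many-body problem they are due to Lieb and Yau \cite{LY}. Lenzmann and Lewin \cite[Proposition 2.1 and the remarks after it]{LeLe} obtained the leading order of the limit mass, and of the energy for all $M<\Mcm$, in Hartree-Fock-Bogoliubov theory, and noted the analogue without pairing. Chen, Guo, Nam and Ou Yang \cite{CGNO} proved that $\kappa_N$ is attained and that $\kappa_N\sim\tau_cN^{-2/3}$. We are not aware of an earlier proof of a second term for any of these quantities.
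\item The two summands in \eqref{eq:main} are the gravitational counterparts of the Dirac and Schwinger \cite{Sch} corrections for large atoms. Those were proved by Fefferman and Seco \cite{FS}; see Ivrii \cite{I} for relativistic atoms. For a trapped, nonrelativistic Hartree model with repulsive Coulomb interaction, C\'ardenas and Lafleche \cite{CL} obtained the $L^1$ rate $\hbar^{1/2}|\log\hbar|^{1/4}$ for the density. In these repulsive problems the direct term is convex. Here it is concave and has critical scaling.
\item Collapse near the limit mass was studied by Nguyen \cite{N} and, for fixed $N$, in \cite{CGNO}. We deduce Theorem \ref{thm:critical}$(ii)$ from $(i)$ by the same balance of the massless energy against $\Tr(|\pp|^{-1}\gamma)$.
\item The order $\hbar^2$ in \eqref{eq:main} is exact, since its coefficient is positive. We do not claim that the rates for the density are optimal. We do not decide whether $\Mqm=\Mcm$, and we do not treat the many-body problem.
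\end{enumerate}
\end{remark}

As in \cite{HJS}, we expand the energy around the classical potential. With $H=T_m(\pp)+\Phi_\cQ-\mu$, every state satisfies
\begin{equation}\label{eq:identity}
\cE_m^\hbar(\gamma)=\Trh(H\gamma)+\mu\Trh\gamma+D(\rho_\cQ)-D(\rho_\gamma-\rho_\cQ)+\Ex(\gamma).
\end{equation}
There are two difficulties at order $\hbar^2$.

First, we need a two-term Weyl law for $H$, although $\Phi_\cQ$ is not smooth at the surface of the star and $T_0$ is not smooth at $p=0$. We prove it pointwise in $x$, with a rescaling near the surface in the manner of Ivrii and Sigal \cite{IS}. That a second term requires few closed trajectories is an idea of Duistermaat and Guillemin \cite{DG}; see \cite{Saf,SZ} for its pointwise form and \cite{FS2} for atoms. We verify this condition for the white dwarf potential.

Second, the negative term $-D(\rho_\gamma-\rho_\cQ)$ must be $o(\hbar^2)$ for a minimizer, whose potential has little uniform regularity and need not be radial. We prove that, up to $O(\hbar)$, the density of a Fermi sea depends in a Lipschitz way on the potential in $C^1$. This allows us to linearize the self-consistent equation, and the nondegeneracy of $\cQ$ gives the rate $o(\hbar)$.

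\subsection{Notations}
We treat two cases together:
\begin{itemize}
\item the \emph{massive case}: $m=1$, $0<M<\Mcm$, and $\cQ$ is the radial minimizer of $E(M)$;
\item the \emph{massless case}: $m=0$, $M=\Mcm$, and $\cQ=\cQ_*$ is radial.
\end{itemize}
We write $T=T_m$, $\rho=\rho_\cQ$ and $\Phi=\Phi_\cQ$. Constants, including those implicit in $\lesssim$, may depend on $\cQ$ but not on $\hbar$. The $L^q$ norm is $\|\cdot\|_q$, the operator norm is $\|\cdot\|$, and $\|V\|_{C^1}=\|V\|_\infty+\|\nabla V\|_\infty$. \emph{Microscopic variables} are obtained by the unitary dilation that turns $\pp$ into $-i\nabla$. In these variables the $L^q$ norm of a wave function $v$ is $\|v\|_{q,\hbar}=\hbar^{\frac32-\frac3q}\|v\|_q$.

\subsection{Outline of the paper}
Section \ref{sec:ineq} collects the basic inequalities and the leading-order theory. Section \ref{sec:dwarfs} establishes the properties of the kinetic and the quantum minimizers. Section \ref{sec:weyl} contains the spectral estimates, and the theorems are proved in Section \ref{sec:proof}.

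\section{Key inequalities and critical masses}\label{sec:ineq}

The arguments of this section are standard; compare \cite{HJS,LeLe,LY}.

\subsection{Potential energy and exchange term estimates}
The Daubechies, Lieb-Thirring and Hardy-Littlewood-Sobolev inequalities (see \cite{LSe}) give, for every state,
\begin{equation}\label{eq:LT}
\|\rho_\gamma\|_{4/3}^{4/3}\lesssim\cK(\gamma),\qquad
\|\rho_\gamma\|_{5/3}^{5/3}\lesssim\Trh(\pp^2\gamma),\qquad
D(\rho_\gamma)\lesssim(\Trh\gamma)^{2/3}\cK(\gamma).
\end{equation}
By Kato's inequality $|x|^{-1}\le\frac\pi2|\nabla|$, the potential $\Phi_\gamma$ is bounded for fixed $\hbar$. Moreover \cite[Section 2.2]{HJS},
\begin{equation}\label{eq:Ex}
0\le X_\gamma\le-\Phi_\gamma,\qquad 0\le\Ex(\gamma)\lesssim\hbar^2\cK(\gamma).
\end{equation}
We also use Calder\'on's commutator estimate (\cite{Cal}, \cite[Chapter VII]{St}):
\begin{equation}\label{eq:comm}
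\|[T(\pp),V]\|\lesssim\hbar\|\nabla V\|_\infty .
\end{equation}

\subsection{Critical masses}
Let $\varphi_{x,p}(x')=(\pi\hbar)^{-3/4}e^{-|x'-x|^2/2\hbar}e^{ip\cdot x'/\hbar}$. The Husimi function $f_\gamma(x,p)=\langle\varphi_{x,p},\gamma\varphi_{x,p}\rangle$ of a state is a distribution of the same mass. Conversely, $\gamma_f=(2\pi\hbar)^{-3}\iint f\,|\varphi_{x,p}\rangle\langle\varphi_{x,p}|\,dx\,dp$ is a state of mass $\cM(f)$.

\begin{lemma}[Coherent states]\label{lem:husimi}
If $\Trh\gamma+\cK(\gamma)\lesssim1$, then
\[
|\cE_m^\hbar(\gamma)-\cE_m(f_\gamma)|+|\cK(\gamma)-\cK(f_\gamma)|+D(\rho_\gamma-\rho_{f_\gamma})\lesssim\hbar^{1/4}.
\]
For a fixed distribution $f$, we have $\cE_m^\hbar(\gamma_f)\to\cE_m(f)$. Finally, if $f_{\gamma_\hbar}\to\cQ$ in $L^1$, then $\cW_{\gamma_\hbar}\to\cQ$ in $L^2$.
\end{lemma}

\begin{proof}
The marginals of $f_\gamma$ are the position and momentum densities of $\gamma$, convolved with a Gaussian $g$ of width $\hbar^{1/2}$. So the kinetic energies differ by $O(\hbar^{1/2})$. Since $0\le\hat g\le1$, Young's inequality gives
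\[
D(\rho_\gamma-g*\rho_\gamma)\le D(\rho_\gamma)-D(g*\rho_\gamma)\lesssim\big\|\tfrac1{|x|}-g*g*\tfrac1{|x|}\big\|_2\|\rho_\gamma\|_{4/3}^2\lesssim\hbar^{1/4}.
\]
With \eqref{eq:Ex} this proves the first claim. The second follows because the Husimi function of $\gamma_f$ is a mollification of $f$.

For the last claim, $f_\gamma$ is a mollification of $\cW_\gamma$, and $\|\cW_{\gamma_\hbar}\|_2^2=\Trh\gamma_\hbar^2\le\Trh\gamma_\hbar\to M=\|\cQ\|_2^2$. Hence $\cW_{\gamma_\hbar}$ converges weakly to $\cQ$, and then strongly.
\end{proof}

Dilations preserve the mass of a state and multiply $\cK$, $D$ and $\Ex$ by a common factor. Also, $|p|-1\le T_1\le|p|$, and mass can be added far away at arbitrarily small cost in energy. Therefore \emph{$\Mh$ is the largest number such that $\cE_0^\hbar\ge0$ on all states of mass at most $\Mh$}. Dilating so that $\cK(\gamma)=1$, we obtain from \eqref{eq:Mcm} and Lemma \ref{lem:husimi} that, for states of bounded mass,
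\begin{equation}\label{eq:coercive}
\cE_0^\hbar(\gamma)\ge\big(1-(\Trh\gamma/\Mcm)^{2/3}-C\hbar^{1/4}\big)\cK(\gamma).
\end{equation}
Together with the trial states $\gamma_f$, this shows that $\Mh\to\Mcm$.

The scaling $f\mapsto f(x/s,p)$ multiplies the mass and the kinetic energy by $s^3$, and $D$ by $s^5$. Hence, in both cases,
\begin{equation}\label{eq:subadd}
\cE_m(f)>\frac{\cM(f)}{M}\,\cE_m(\cQ)\qquad\text{if }0<\cM(f)<M.
\end{equation}

\begin{lemma}[Compactness]\label{lem:compact}
Suppose that $\cM(f_j)\to M$ and $\cE_m(f_j)\to\cE_m(\cQ)$. If $m=0$, suppose also that $\cK(f_j)\to\cK(\cQ)$. Then $f_j\to\cQ$ in $L^1$ after translations.
\end{lemma}

\begin{proof}
We argue along subsequences, by concentration-compactness \cite{Lions}. The numbers $\cK(f_j)$, and hence $\|\rho_{f_j}\|_{4/3}$, are bounded, and $D(\rho_{f_j})\gtrsim1$. Thus $\sup_y\int_{B_1(y)}\rho_{f_j}\gtrsim1$, and after translations $f_j$ converges weakly-$*$ in $L^\infty$ to some $f\ne0$.

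Choose $R_j\to\infty$ so slowly that the masses of $f_j$ in $|x|\le R_j$ and in $|x|\le2R_j$ both tend to $\cM(f)$, and put $f_j'=f_j\one(|x|>R_j)$. Then $D(\rho_{f_j})=D(\rho_f)+D(\rho_{f_j'})+o(1)$, so
\[
\cE_m(\cQ)\ge\cE_m(f)+\liminf\cE_m(f_j').
\]
By \eqref{eq:subadd}, this forces $\cM(f)=M$. Consequently $D(\rho_{f_j})\to D(\rho_f)$, and $f$ is a minimizer. If $m=0$, then also $\cK(f)=D(\rho_f)=\cK(\cQ)$. So $f$ is a translate of $\cQ$. Since $\cQ$ is an indicator function and the masses converge, the convergence holds in $L^1$.
\end{proof}

\section{Kinetic and quantum white dwarfs and their basic properties}\label{sec:dwarfs}

\subsection{Kinetic white dwarfs}
For $s>0$, let $k(s)=(2ms+s^2)^{1/2}$ be the radius of the ball $\{T<s\}$ and $n(s)=\frac{4\pi}3k(s)^3$ its volume. Set $k=n=0$ for $s\le0$. With $u=\mu-\Phi$ and $P=k(u)$, we have
\[
\rho=n(u),\qquad-\Delta u=4\pi n(u),\qquad H=T(\pp)-u .
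\]
The function $u\in C^3(\R^3)$ is radial, and $u'(r)<0$ for $r>0$. It is positive exactly on a ball $B_R$ and equals $\mu+M/r$ outside. It is smooth in $B_R$ and analytic in $r\in(0,R)$. Let $d(x)=\big||x|-R\big|$. Interior elliptic estimates for the rescaled function $u(x+d(x)\,\cdot)/d(x)$ give
\begin{equation}\label{eq:u}
u\sim d,\qquad|\partial^\alpha u|\le C_\alpha d^{1-|\alpha|}\qquad\text{in }B_R .
\end{equation}

\begin{lemma}[Nondegeneracy]\label{lem:nondeg}
Let $w$ be a bounded solution of $w=c+|x|^{-1}*(n'(u)w)$, where $c\in\R$. Assume that $\int n'(u)w=0$ if $m=1$, and that $c=0$ if $m=0$. Then $w=b\cdot\nabla u$ for some $b\in\R^3$.
\end{lemma}

\begin{proof}
We have $\mathcal Lw=0$, where $\mathcal L=-\Delta-4\pi n'(u)$. Let $w_\ell(r)$ be the coefficient in $w$ of a spherical harmonic of degree $\ell\ge1$. It is $O(r^\ell)$ at $0$ and $O(r^{-\ell-1})$ at infinity. The function $u'<0$ solves the radial equation for $\ell=1$, with $|u'|\sim r$ at $0$ and $|u'|\sim r^{-2}$ at infinity. Integration by parts gives
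\[
\int_0^\infty(u')^2\big|(w_\ell/u')'\big|^2r^2\,dr+\big(\ell(\ell+1)-2\big)\int_0^\infty|w_\ell|^2\,dr=0 .
\]
So the nonradial part of $w$ is $b\cdot\nabla u$. We may now assume that $w$ is radial and nonzero, and seek a contradiction.

The function $z=u+x\cdot\nabla u$ equals $\mu$ for $r\ge R$, and
\begin{equation}\label{eq:z}
\mathcal Lz=4\pi\big(3n(u)-un'(u)\big)=4\pi n'(u)\frac{mu}{m+u}\qquad\text{in }B_R .
\end{equation}
Regular radial solutions of $\mathcal Lw=0$ form a one-dimensional space. If $m=0$, then $w$ is thus a nonzero multiple of $z$, which contradicts $c=0$.

Let $m=1$. Suppose that $w$ has two zeros $r_1<r_2<R$. Choose a nontrivial combination $g$ of $w\one(r<r_1)$ and $w\one(r_1<r<r_2)$ such that $\xi=n'(u)g$ has integral zero. Then $\int|\nabla g|^2=4\pi\int n'(u)g^2$. The second variation of the energy along the filled Fermi balls with densities $\rho+t\xi$ is nonnegative, that is, $2D(\xi)\le\int\xi^2/n'(u)$. Hence
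\[
\frac1{4\pi}\int\big|\nabla(g-|x|^{-1}*\xi)\big|^2=2D(\xi)-\int n'(u)g^2\le0 .
\]
So $g\in C^1$. This is impossible, since the zeros of $w$ are simple.

As $\int n'(u)w=0$, it follows that $w$ changes sign exactly once in $(0,R)$, say at $r_0$, and that $w'(R)=0=z'(R)$. Green's formula and \eqref{eq:z} now give
\[
\int_{B_R}n'(u)\,w\,\Big(\frac u{1+u}-\frac{u(r_0)}{1+u(r_0)}\Big)dx=0 .
\]
The integrand has one sign and is nonzero almost everywhere, a contradiction.
\end{proof}

Consider the flow of the Hamiltonian $T(p)-u(x)$ at energy zero. A trajectory with angular momentum $L=|x\times p|>0$ satisfies $|x|P(x)\ge L$. It therefore stays in a compact subset of $\{|x|<R,\ p\ne0\}$, where the Hamiltonian is smooth. We call $y\in B_R$ \emph{non-looping} if, for almost every $p$ on the sphere $|p|=P(y)$, the trajectory through $(y,p)$ does not pass through the position $y$ at any other time.

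\begin{lemma}[Absence of loops]\label{lem:loop}
Almost every $y\in B_R$ is non-looping.
\end{lemma}

\begin{proof}
The function $A(r)=rP(r)$ is positive and analytic on $(0,R)$, and vanishes at both ends. It satisfies $A'(0)>0$ and $A'\le-c<0$ near $R$, so it has finitely many critical points. If $L>0$ is not a critical value, the radius oscillates between the end points of a component $(r_-,r_+)$ of $\{A>L\}$. Since $\dot x$ is parallel to $p$, the polar angle swept between $r_-$ and $r$ is
\[
\Theta(L,r)=\int_{r_-}^r\frac{L\,ds}{s\sqrt{A(s)^2-L^2}} .
\]
The apsidal angle $\Theta(L)=\Theta(L,r_+)$ is analytic in $L$ as long as $A'(r_\pm)\ne0$.

We first show that $\Theta(L)>\pi/2$. We have $dP^2/d(r^2)=(m+u)u'/r$. Both $m+u$ and $-u'/r=r^{-3}\int_{B_r}\rho$ are positive and strictly decreasing, so $P^2$ is a strictly convex function of $r^2$. Bounding it by its chord, we get
\[
A(r)^2-L^2<\frac{L^2}{r_-^2r_+^2}(r^2-r_-^2)(r_+^2-r^2)\qquad(r_-<r<r_+).
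\]
With the right side in place of $A^2-L^2$, the integral equals $\pi/2$. This proves the claim.

Now follow the component as $L$ decreases. If an end point reaches a critical point of $A$ at some $L>0$, then $\Theta(L)\to\infty$ by Fatou's lemma. Otherwise $L$ decreases to $0$. In that case we substitute $t=A(s)$ near $0$ and near $R$. A fixed small neighborhood of $0$ contributes $\pi/2+o(1)$, and the rest contributes $O(L|\log L|)$, so $\Theta(L)\to\pi/2$. In either case the analytic function $\Theta$ is not constant. Hence $\Theta(L)\in\pi\mathbb Q$ for only countably many $L$.

For any other regular value $L$, a loop at radius $r\in(r_-,r_+)$ requires $\Theta(L,r)\in\pi\mathbb Z+\Theta(L)\mathbb Z$. Since $\Theta(L,\cdot)$ is strictly increasing, this holds for only countably many $r$. By Fubini's theorem, for almost every $r$ the looping values of $L$ form a null set. The corresponding momenta then form a null subset of the sphere.
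\end{proof}

\subsection{Quantum white dwarfs}
In the massive case, let $M_\hbar=M$ and let $\cQ_\hbar$ denote any minimizer of $E^\hbar(M)$. In the massless case, let $M_\hbar=\Mh$ and let $\cQ_\hbar$ denote any state of mass $M_\hbar$ with $\cE_0^\hbar(\cQ_\hbar)=0$ and $\cK(\cQ_\hbar)=\cK(\cQ)$. We write $\rho_\hbar$, $\Phi_\hbar$ and $X_\hbar$ for its density, potential and exchange operator.

\begin{proposition}[Existence and convergence]\label{prop:exist}
For small $\hbar$, such states $\cQ_\hbar$ exist. After translations, any family of them satisfies $f_{\cQ_\hbar}\to\cQ$ in $L^1$ and $D(\rho_\hbar-\rho)\to0$. Moreover, there are numbers $\mu_\hbar\to\mu$ such that
\begin{equation}\label{eq:EL}
\one(H_\hbar<0)\le\cQ_\hbar\le\one(H_\hbar\le0),\qquad H_\hbar=T(\pp)+\Phi_\hbar+X_\hbar-\mu_\hbar .
\end{equation}
\end{proposition}

\begin{proof}
Take $\lambda=0$ if $m=0$, and $0<\lambda<\min\{|\mu|,|E(M)|/M\}$ if $m=1$. Let $F_\hbar$ be the infimum of $\cF=\cE_m^\hbar+\lambda\Trh$ over states of mass \emph{at most} $M_\hbar$. Note that $F_\hbar=0$ if $m=0$.

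\smallskip\noindent\textbf{Step 1 (Concentration).}
For $m=1$, call $\gamma$ an almost minimizer if $\Trh\gamma\le M$ and $\cF(\gamma)\le F_\hbar+\hbar$. For $m=0$, require instead that $\Trh\gamma\le M_\hbar+\hbar$, $\cF(\gamma)\le0$ and $\cK(\gamma)=\cK(\cQ)$.

If $m=1$, then $\cK(\gamma)\lesssim1$ by \eqref{eq:coercive}. Lemma \ref{lem:husimi} and \eqref{eq:subadd} give
\[
\big(E(M)/M+\lambda\big)\Trh\gamma-o(1)\le\cF(\gamma)\le E(M)+\lambda M+o(1),
\]
so $\Trh\gamma\to M$. If $m=0$, the same conclusion follows from \eqref{eq:coercive}. Thus Lemma \ref{lem:compact} applies to the Husimi functions of any family of almost minimizers. In particular, given $\delta>0$, for small $\hbar$ every almost minimizer has a translate with mass at most $\delta$ outside $B_{R+1}$.

\smallskip\noindent\textbf{Step 2 (Existence for the relaxed problem).}
Fix such an $\hbar$. Choose translated almost minimizers $\gamma_j$ with $\limsup\cF(\gamma_j)\le F_\hbar$ and $\limsup\Trh\gamma_j\le M_\hbar$; for $m=0$ they exist by the characterization of $\Mh$. Pass to a weak limit $\gamma$. By Rellich's theorem and \eqref{eq:LT}, $\rho_{\gamma_j}\to\rho_\gamma$ in $L^{6/5}_{\rm loc}$, and so $\gamma\neq0$.

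Let $\chi^2+\tilde\chi^2=1$ be a smooth partition, with $\chi=1$ on $B_\ell$, $\chi=0$ outside $B_{2\ell}$, and $\ell>R+1$. Since $T+\lambda\gtrsim|p|$, \eqref{eq:LT} gives
\[
\Trh\big((T+\lambda)\tilde\chi\gamma_j\tilde\chi\big)\ge D(\tilde\chi^2\rho_{\gamma_j})
\]
if $\delta$ was chosen small enough. By \eqref{eq:comm}, therefore,
\[
\cF(\gamma_j)\ge\Trh\big((T+\lambda)\chi\gamma_j\chi\big)-\big[D(\rho_{\gamma_j})-D(\tilde\chi^2\rho_{\gamma_j})\big]+\Ex(\gamma_j)-C/\ell .
\]
As $j\to\infty$ the bracket tends to a limit that is at most $D(\rho_\gamma)$, and the other two functionals are weakly lower semicontinuous. Letting $j\to\infty$ and then $\ell\to\infty$, we get $\cF(\gamma)\le F_\hbar$. So $\gamma$ is a nonzero minimizer. If $m=0$, we dilate it so that $\cK(\gamma)=\cK(\cQ)$.

\smallskip\noindent\textbf{Step 3 (Chemical potential).}
Let $\gamma$ be any such minimizer. By Step 1 and Lemma \ref{lem:husimi}, after translations $f_\gamma\to\cQ$ and $D(\rho_\gamma-\rho)\to0$. The constraint set is convex, so $\gamma$ minimizes the linearization of $\cF$ at $\gamma$ over this set. Hence there is a multiplier $\mu_\hbar\le-\lambda$, equal to $-\lambda$ if $\Trh\gamma<M_\hbar$, such that $H_\hbar=T(\pp)+\Phi_\gamma+X_\gamma-\mu_\hbar$ satisfies
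\begin{equation}\label{eq:linmin}
\Trh(H_\hbar\gamma)\le\Trh(H_\hbar\gamma')\quad\text{for all states }\gamma'.
\end{equation}
This gives \eqref{eq:EL}. The choice $\gamma'=0$ shows that $\mu_\hbar$ is bounded; let $\mu'$ be a limit point. Take $\gamma'=\gamma_f$. The exchange terms vanish in the limit by \eqref{eq:Ex} and the Cauchy-Schwarz inequality, and we obtain
\[
\iint(T+\Phi-\mu')\cQ\le\iint(T+\Phi-\mu')f\quad\text{for all distributions }f .
\]
So $\mu'=\mu<-\lambda$, and therefore $\Trh\gamma=M_\hbar$ for small $\hbar$. It follows that the states $\cQ_\hbar$ are exactly the minimizers just considered.
\end{proof}

\begin{lemma}[Regularity of quantum white dwarfs]\label{lem:reg}
We have $\|\rho_\hbar\|_\infty+\Trh(\pp^2\cQ_\hbar)\lesssim1$, $\Trh(X_\hbar^2)\lesssim\hbar^4$, $\|\Phi_\hbar-\Phi\|_{C^1}\to0$, and
\begin{equation}\label{eq:X}
\|X_\hbar v\|_2+\|X_\hbar v\|_{\infty,\hbar}\lesssim\hbar^2\|v\|_2 .
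\end{equation}
For $\delta>0$ and small $\hbar$, every normalized eigenfunction $v$ of $H_\hbar$ or of $H$ with eigenvalue at most $\hbar$ satisfies
\begin{equation}\label{eq:exterior}
\int_{|x|\ge R+\delta}|v|^2\le C_\delta\hbar^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first step is taken from \cite[Lemma 3.1]{HJS}. Let $\mathcal H$ be the range of $\one(H_\hbar\le0)$. By \eqref{eq:Ex}, $\|\pp v\|_2\lesssim(1+\|\Phi_\hbar\|_\infty)\|v\|_2$ on $\mathcal H$. Hence, by \eqref{eq:LT},
\[
\|\Phi_\hbar\|_\infty\lesssim\|\rho_\hbar\|_{4/3}^{4/9}\|\rho_\hbar\|_{5/3}^{5/9}\lesssim(1+\|\Phi_\hbar\|_\infty)^{2/3}.
\]
So $\|\Phi_\hbar\|_\infty$, $\Trh(\pp^2\cQ_\hbar)$ and $\|\rho_\hbar\|_{5/3}$ are bounded. Moreover, $\cQ_\hbar\lesssim(1+\pp^2)^{-1}$ and $\cQ_\hbar\pp^2\cQ_\hbar\lesssim\cQ_\hbar$. The first of these operator bounds gives
\[
0\le X_\hbar=4\pi\hbar^2\int e^{ip'\cdot x/\hbar}\cQ_\hbar e^{-ip'\cdot x/\hbar}\frac{dp'}{|p'|^2}\lesssim\hbar^2\int\frac{dp'}{|p'|^2(1+|\pp-p'|^2)}\lesssim\hbar^2 .
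\]
The second, with Hardy's inequality, gives $\|X_\hbar(x,\cdot)\|_2^2\lesssim\hbar\rho_\hbar(x)$. Thus $\Trh(X_\hbar^2)\lesssim\hbar^4$ and
\begin{equation}\label{eq:Xq}
\|X_\hbar v\|_{q,\hbar}\lesssim\hbar^{2-3/q}\|\rho_\hbar\|_{q/2}^{1/2}\|v\|_2\qquad(2\le q\le\infty).
\end{equation}

For $v\in\mathcal H$, write $(T+1)v=(H_\hbar+1+\mu_\hbar-\Phi_\hbar-X_\hbar)v$. We apply Sobolev's inequality to $v$ and to $H_\hbar v\in\mathcal H$, and \eqref{eq:Xq} with $q=10/3$. This gives $\|(T+1)v\|_{10/3,\hbar}\lesssim\|v\|_2$. In microscopic variables the kernel of $(T+1)^{-1}$ is integrable and $O(|x|^{-2})$, so
\begin{equation}\label{eq:resT}
\|(T+1)^{-1}g\|_{\infty,\hbar}\le C_q\|g\|_{q,\hbar}\qquad(3<q\le\infty).
\end{equation}
Thus $\|v\|_{\infty,\hbar}\lesssim\|v\|_2$ on $\mathcal H$, which implies $\rho_\hbar\lesssim1$. Now \eqref{eq:X} follows from \eqref{eq:Xq}. Also, $\Phi_\hbar$ is bounded in $C^{1,1/2}$ and tends to $\Phi$ in $\dot H^1$, hence in $C^1$.

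Finally, let $H_\hbar v=ev$ with $e\le\hbar$. Let $\chi$ be a smooth cutoff, equal to $0$ on $B_{R+\delta/2}$ and to $1$ outside $B_{R+\delta}$. Then
\[
(T+\Phi_\hbar-\mu_\hbar-e)\chi v=[T,\chi]v-\chi X_\hbar v=O_{L^2}(\hbar),
\]
and $\Phi_\hbar-\mu_\hbar-e\ge c_\delta>0$ on the support of $\chi$. Pairing with $\chi v$ gives \eqref{eq:exterior}. The proof for $H$ is the same.
\end{proof}

\section{Relativistic Weyl's law to second order}\label{sec:weyl}

\subsection{Setup}
We consider self-adjoint operators
\begin{equation}\label{eq:class}
H'=T(\pp)+V+X,\qquad\|V\|_{C^1}\lesssim1,\qquad X\text{ obeys the bound \eqref{eq:X}}.
\end{equation}
For a bounded interval $I$, the projection $\one_I(H')$ maps $L^2$ into the bounded continuous functions, by the argument that led to \eqref{eq:resT}. The \emph{local spectral measure} at $y$ is
\[
\nu_y(I)=(2\pi\hbar)^3\one_I(H')(y,y)=(2\pi\hbar)^3\sup\big\{|v(y)|^2:v=\one_I(H')v,\ \|v\|_2\le1\big\}.
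\]
Let $G_0(E)=\one(E<0)$ and $G_1(E)=\min\{E,0\}$. Then $\nu_y(G_0)$ and $\nu_y(G_1)$ are the particle density and the energy density of the Fermi sea.

We use three standard tools \cite{DS,Z}: the Helffer-Sj\"ostrand formula and, for operators with smooth bounded symbols, Egorov's theorem and the short-time WKB parametrix.

\subsection{Eigenvalue counting for Lipschitz potentials}
For smooth potentials, the next bound is contained in \cite{KTZ}. In three dimensions, the Morawetz identity (see \cite{LS}) gives it with only one derivative of $V$.

\begin{lemma}[Cluster bound]\label{lem:cluster}
For $H'$ as in \eqref{eq:class} and intervals $I$ in a fixed bounded set, $\sup_y\nu_y(I)\lesssim|I|+\hbar$.
\end{lemma}

\begin{proof}
Let $w\in H^2(\R^3)$, let $U_0$ be real, bounded and Lipschitz, and put $r=|x-y|$. The Morawetz identity reads
\[
\operatorname{Re}\int(-\Delta w+U_0w)\,\overline{\Big(\partial_rw+\frac wr\Big)}=2\pi|w(y)|^2+\int\frac{|\nabla w|^2-|\partial_rw|^2}{r}-\frac12\int(\partial_rU_0)|w|^2 .
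\]
With Hardy's inequality it gives
\begin{equation}\label{eq:morawetz}
|w(y)|^2\lesssim\|\nabla U_0\|_\infty\|w\|_2^2+\|(-\Delta+U_0)w\|_2\|\nabla w\|_2 .
\end{equation}

It suffices to treat $I=[E,E+\hbar]$. We work in microscopic variables, where $\|\nabla V\|_\infty\lesssim\hbar$. Let $v=\one_I(H')v$ be normalized. The $H^1$ and $L^2$ norms are uniformly equivalent on the range of $\one_I(H')$, so $\|v\|_{H^1}\lesssim1$ and $\|(H'-E)v\|_{H^1}\lesssim\hbar$. Put $K=\sqrt{m^2-\Delta}$, $U=m+E-V$ and $w=v+(K+1)^{-1}Xv$. Then $\|w-v\|_{H^1\cap L^\infty}\lesssim\hbar^2$, and
\[
g:=(K-U)w=(H'-E)v-(1+U)(K+1)^{-1}Xv=O_{H^1}(\hbar).
\]
Thus $w\in H^2$, and by \eqref{eq:comm},
\[
(-\Delta+m^2-U^2)w=(K+U)g+[K,U]w=O_{L^2}(\hbar).
\]
Now \eqref{eq:morawetz} gives $\|w\|_\infty^2\lesssim\hbar$, and hence $\|v\|_\infty^2\lesssim\hbar$.
\end{proof}

\begin{lemma}[Response of the density]\label{lem:response}
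Let $H_0=T(\pp)+V$ and $H_1=H_0+W+X$ be of the form \eqref{eq:class}, with local spectral measures $\nu_y^0$ and $\nu_y^1$. Let $\Pi_0=\one(H_0<0)$ and $\one(H_1<0)\le\gamma\le\one(H_1\le0)$. If $\max\{\hbar,\|W\|_{C^1}\}\le\epsilon\le1$ and $0<s\le1$, then for all $y$,
\[
|\rho_\gamma(y)-\rho_{\Pi_0}(y)|\lesssim\big(\epsilon\,\nu^0_y([-s\epsilon,s\epsilon])\big)^{1/2}+\frac{\|W\|_{C^1}}{s^2}+\frac{\hbar^2}{s}\log\frac2{s\hbar}.
\]
In particular, $\|\rho_\gamma-\rho_{\Pi_0}\|_\infty\lesssim\epsilon$.
\end{lemma}

\begin{proof}
Fix $C$ with $H_0,H_1\ge-C$, and $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-C,0]$. With $Y=\chi(H_1)-\chi(H_0)$, we have
\begin{equation}\label{eq:split}
\gamma-\Pi_0=\chi(H_0)(1-\Pi_0)\gamma-\Pi_0(1-\gamma)\chi(H_1)+Y\gamma+\Pi_0Y .
\end{equation}
In microscopic variables and for bounded $z$, the resolvents $(H_j-z)^{-1}$ map $L^2$ into $H^1\subset L^2\cap L^6$ with norm $O(|\im z|^{-1})$. By \eqref{eq:resT}, $(H_0-z)^{-1}$ maps $L^2\cap L^6$ into $L^\infty$ with the same bound. The resolvent identity and the Helffer-Sj\"ostrand formula give $\|Y\|_{L^2\to L^\infty}\lesssim\|W\|_\infty+\hbar^2$. This bounds the densities of the last two terms in \eqref{eq:split}.

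Let $I_0,I_1$ be bounded intervals at distance at least $\delta$, and put $S_j=\one_{I_j}(H_j)$. The Davis-Kahan inequality \cite{DK} states that $\|Z\|\le\delta^{-1}\|H_0Z-ZH_1\|$ whenever $Z=S_0ZS_1$. We apply it to $S_0S_1$ and then to $S_0WS_1$. Since $H_0W-WH_1=[T,W]-W(W+X)$, we obtain
\begin{equation}\label{eq:DK}
\|S_0S_1\|\le\frac{\|S_0WS_1\|+\|X\|}{\delta}\lesssim\frac{\epsilon\|W\|_{C^1}}{\delta^2}+\frac{\hbar^2}\delta .
\end{equation}

In the first two terms of \eqref{eq:split}, the spectral parameters $E_0,E_1$ of $H_0,H_1$ are bounded and have opposite signs. Partition the range of $(|E_0|,|E_1|)$ into the square $[0,s\epsilon]^2$ and the rectangles $(\delta,2\delta]\times[0,2\delta]$ and $[0,\delta]\times(\delta,2\delta]$, where $\delta=2^js\epsilon\lesssim1$ and $j\ge0$. Since $\gamma$ commutes with $H_1$, each piece contributes at most
\[
\nu_y^0(I_0)^{1/2}\,\|S_0S_1\|\,\nu_y^1(I_1)^{1/2}
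\]
to the density. By Lemma \ref{lem:cluster}, the square gives the first term of the assertion. For a rectangle, both measures are $\lesssim\delta+\hbar\lesssim\delta/s$. Summing over $\delta$ with \eqref{eq:DK} gives the other two terms. The last claim is the case $s=1$.
\end{proof}

\subsection{A local Weyl's law}
Let $\sT$ be any of the symbols $T(k\,\cdot)/T|_{|p|=k}$, $k>0$. Uniformly in $k$,
\begin{equation}\label{eq:symbol}
\min\{|p|,|p|^2\}\le\sT\le\max\{|p|,|p|^2\},\qquad|\partial^\alpha\sT|\le C_\alpha\sT|p|^{-|\alpha|},\qquad|\nabla\sT|\ge\sT/|p| .
\end{equation}
We study $\sH=\sT(-ih\nabla)+\sV$ and the measure $\nu(f)=(2\pi h)^3f(\sH)(0,0)$.

\begin{assumption}\label{ass}
We have $0<h\lesssim1$. The potential $\sV$ is bounded and Lipschitz, $v_0=\sV(0)$ satisfies $|v_0|\lesssim1$, and $|\sV(x)-v_0|\lesssim|x|$. In the \emph{interior case} we assume in addition that $v_0=-1$ and that $\sV$ lies in a bounded subset of $C^\infty(B_{1/2})$.
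\end{assumption}

The constants below depend only on the implicit bounds in this assumption, and not on $k$ or $\|\sV\|_\infty$. Put $a=\sT+v_0$ and
\[
\psi_\phi(x)=(2\pi h)^{-3/2}\int e^{ix\cdot p/h}\phi(p)\,dp .
\]
Then $\nu(f)=\langle\psi_1,f(\sH)\psi_1\rangle$. This makes sense because $\psi_1\in H^{-2}$, and $f(\sH)$ maps $H^{-2}$ to $H^2$ when $f$ is bounded with compact support.

\begin{lemma}[Smooth functions of $\sH$]\label{lem:smooth}
Under Assumption \ref{ass},
\begin{equation}\label{eq:deep}
\int_{E\le v_0-1}(v_0-E)\,d\nu(E)\lesssim h^4,\qquad\nu(G_0)+|\nu(G_1)|\lesssim1 .
\end{equation}
In the interior case, every $f\in C_c^\infty(-3,1)$ satisfies
\begin{equation}\label{eq:WK}
\nu(f)=\int f(a)\,dp+h^2\mathfrak s(f)+O(h^3\|f\|_{C^{10}}),
\end{equation}
where $\mathfrak s$ is the Wigner-Kirkwood coefficient
\[
\mathfrak s(f)=\int|\nabla\sT|^2\Big(\frac{\Delta\sV(0)}{36}f'''(a)+\frac{|\nabla\sV(0)|^2}{72}f''''(a)\Big)dp .
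\]
If moreover $\phi\in C_c^\infty(\R^3)$ equals $1$ on $\{|a|\le2\kappa\}$, then
\begin{equation}\label{eq:offshell}
\|\one(|\sH|\le\kappa)\psi_{1-\phi}\|_2\le C_{\phi,\kappa}h^2 .
\end{equation}
\end{lemma}

\begin{proof}
In microscopic variables, $\sH=a(-i\nabla)+\sW$ with $|\sW|\lesssim h|x|$. Let $\sR=(\sH-z)^{-1}$, $r=(a-z)^{-1}$ and $\sR_0=r(-i\nabla)$. The calculations below are justified by inserting a radial momentum cutoff in $\psi_1$ and removing it at the end. By \eqref{eq:symbol}, the first and second derivatives of the truncated $r$ converge in $L^2$.

Since $x$ acts as $i\nabla_p$, we have $\||x|^j\sR_0\psi_1\|_2\lesssim\|\nabla^jr\|_2$ for $j=1,2$, and
\begin{equation}\label{eq:WRW}
\|\sW\sR_0\sW\sR_0\psi_1\|_2\lesssim h^2\big(\|r\|_\infty\|\nabla^2r\|_2+\|\nabla r\|_\infty\|\nabla r\|_2\big).
\end{equation}
The singularity of $\nabla^2r$ at $p=0$ is at most $|p|^{-1}$, which is square integrable.

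Suppose that $\operatorname{Re}z\le v_0-\frac12$, and let $Z=|z-v_0|$. Then $|r|\lesssim(\sT+Z)^{-1}$, and \eqref{eq:symbol} gives $\|\nabla r\|_2\lesssim Z^{-1/2}$, $\|\nabla^2r\|_2\lesssim Z^{-1}$ and $\|\nabla r\|_\infty\lesssim Z^{-3/2}$. So \eqref{eq:WRW} is $O(h^2Z^{-2})$. Take $f\in C_c^\infty(-\infty,v_0-\frac12)$ with uniform symbol bounds of order $\frac12$, equal to $(v_0-E)^{1/2}$ on the spectrum of $\sH$ in $(-\infty,v_0-1]$. It has an almost analytic extension supported in $\operatorname{Re}z\le v_0-\frac12$ with $|\bar\partial\tilde f|\lesssim Z^{-3/2}|\im z|$. In
\[
\sR=\sR_0-\sR_0\sW\sR_0+\sR\sW\sR_0\sW\sR_0,
\]
the first two terms are holomorphic there and do not contribute to the Helffer-Sj\"ostrand formula. Hence $\|f(\sH)\psi_1\|_2\lesssim h^2$, which is the first bound in \eqref{eq:deep}.

From now on $z$ is bounded. Then $\|\nabla^jr\|_2\lesssim|\im z|^{-j-1}$ for $j=1,2$, and \eqref{eq:WRW} is $O(h^2|\im z|^{-4})$. From $\sR=\sR_0-\sR\sW\sR_0$ we get $\|f(\sH)\psi_1\|_2\lesssim1$ for each fixed $f\in C_c^\infty$. This completes \eqref{eq:deep}.

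In the interior case, write $\sW=\sW_1+\sW_2+\sW_3$, where $\sW_1$ and $\sW_2$ are the linear and quadratic Taylor terms. Then $|\sW_3|\lesssim|hx|^3$ and $|\sW-\sW_1|\lesssim|hx|^2$ on all of $\R^3$. We take the expectation in $\psi_1$ of
\[
\sR=\sR_0-\sR_0\sW\sR_0+\sR_0\sW\sR_0\sW\sR_0-\sR_0\sW\sR\sW\sR_0\sW\sR_0 .
\]
With an error $O(h^3|\im z|^{-7})$, we may drop the last term, replace $\sW$ by $\sW_1$ in the third, and replace $\sW$ by $\sW_1+\sW_2$ in the second. The term $\sR_0\sW_1\sR_0$ contributes zero by parity. After averaging over the directions of $p$, the terms of order $h^2$ are
\[
\frac{h^2}3\int|\nabla\sT|^2\Big(-\frac12\Delta\sV(0)\,r^4+|\nabla\sV(0)|^2r^5\Big)dp .
\]
The Helffer-Sj\"ostrand formula turns $r^{j+1}$ into $(-1)^jf^{(j)}(a)/j!$. This proves \eqref{eq:WK}.

For \eqref{eq:offshell}, apply
\[
\sR=\sR_0-\sR_0\sW_1\sR_0+\sR\sW\sR_0\sW_1\sR_0-\sR(\sW-\sW_1)\sR_0
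\]
to $\psi_{1-\phi}$. Since $\sW_1$ is a differential operator in $p$, the first two terms are holomorphic for $|\operatorname{Re}z|<2\kappa$. The other two are $O(h^2|\im z|^{-5})$ in $L^2$. So $\|f(\sH)\psi_{1-\phi}\|_2=O(h^2)$ for $f\in C_c^\infty(-2\kappa,2\kappa)$.
\end{proof}

\begin{proposition}[Local Weyl's law]\label{prop:local}
In the interior case, $\nu(G_j)=\int G_j(a)\,dp+O(h^{j+1})$ for $j=0,1$.
\end{proposition}

\begin{proof}
By \eqref{eq:deep} we may assume that $h$ is small.

\smallskip\noindent\textbf{Step 1 (Smoothing).}
Fix $\zeta\in C_c^\infty(-1,1)$ with $\hat\zeta(\tau)=1+O(\tau^{60})$. Let $\eta=h^{1/20}$, $\zeta_\eta=\eta^{-1}\zeta(\cdot/\eta)$ and $g_j=G_j-G_j*\zeta_\eta$. Then $g_j$ is supported in $[-\eta,\eta]$ and $|g_j|\lesssim\eta^j$.

The images of $dp$ and $|\nabla\sT|^2dp$ under $a$ have uniformly smooth densities near $0$. Hence $\int g_j(a)\,dp=O(\eta^{60})$. For the same reason, $\mathfrak s(G_j)$ is defined in the sense of distributions, is bounded, and equals $\mathfrak s(G_j*\zeta_\eta)+O(\eta)$.

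We split $G_j*\zeta_\eta$ by a fixed cutoff and apply \eqref{eq:deep} and \eqref{eq:WK}; to $g_j$ we apply \eqref{eq:offshell}. If $\sigma_\phi$ denotes the spectral measure of $\sH$ in the vector $\psi_\phi$, the result is
\begin{equation}\label{eq:reduce}
\nu(G_j)=\int G_j(a)\,dp+h^2\mathfrak s(G_j)+\sigma_\phi(g_j)+O_\phi(h^2\eta^j)
\end{equation}
for any fixed $\phi\in C_c^\infty(\{\frac14<|p|<4\})$ that equals $1$ near the sphere $\{a=0\}=\{|p|=1\}$.

\smallskip\noindent\textbf{Step 2 (Short times).}
Let $\tilde\sH$ be obtained by replacing $\sT$ and $\sV$ with $C_c^\infty$ functions that agree with them on $\{\frac18\le|p|\le8\}$ and on $B_{1/4}$. Choose $t_0>0$ so small that the trajectories from $\{0\}\times\{\frac14\le|p|\le4\}$ stay well inside this region for $|t|\le t_0$. By Egorov's theorem, $e^{-it\tilde\sH/h}\psi_\phi$ is microlocalized on these trajectories, up to $O(h^\infty)$ in Schwartz space. Since $\sT$ and $\sV$ have uniform polynomial bounds, $(\sH-\tilde\sH)e^{-it\tilde\sH/h}\psi_\phi=O_{L^2}(h^\infty)$. Duhamel's formula gives
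\begin{equation}\label{eq:duhamel}
e^{-it\sH/h}\psi_\phi=e^{-it\tilde\sH/h}\psi_\phi+O_{L^2}(h^\infty).
\end{equation}
For any $\phi,\phi'\in C_c^\infty(\{\frac14<|p|<4\})$, the WKB parametrix for $\tilde\sH$ now yields
\[
\langle\psi_{\phi'},e^{-it\sH/h}\psi_\phi\rangle=\int e^{iS(t,p)/h}\,b(t,p;h)\,dp+O(h^\infty).
\]
Here $S$ is the solution of the Hamilton-Jacobi equation with datum $x\cdot p$, evaluated at $x=0$, so that $-S/t=a+O(t)$ in $C^\infty$. The amplitude $b=\overline{\phi'}\phi+O(|t|+h)$ is bounded in $C_c^\infty$. Decrease $t_0$, independently of $\phi$ and $\phi'$, so that $|\nabla_pS|\gtrsim|t|$. Integration by parts in $p$ then gives, for every $N$,
\begin{equation}\label{eq:decay}
|\langle\psi_{\phi'},e^{-i\tau\sH}\psi_\phi\rangle|\le C_{N,\phi,\phi'}(1+|\tau|)^{-N}\qquad(|\tau|\le t_0/h).
\end{equation}

\smallskip\noindent\textbf{Step 3 (Tauberian argument).}
Fix a Schwartz function $\theta\ge\one_{[-1,1]}$ with $\hat\theta$ supported in $[-1,1]$. A finite positive measure $\sigma$ satisfies
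\begin{equation}\label{eq:taub0}
\sigma(I)\lesssim\frac1{\tau_0}\sup_E\Big|\int e^{i\tau E}\hat\theta(\tau/\tau_0)\hat\sigma(\tau)\,d\tau\Big|\qquad\text{if }|I|\le\frac1{\tau_0}.
\end{equation}
Now let $\sigma$ be a finite signed measure. Suppose that $|\hat\sigma(\tau)|\le A(1+|\tau|)^{-62}$ for $|\tau|\le\tau_0$, and that $|\sigma|(I)\le B/\tau_0$ whenever $|I|\le1/\tau_0$. We claim that
\begin{equation}\label{eq:taub}
|\sigma(g_j)|\lesssim Ah^3+B\tau_0^{-j-1}.
\end{equation}
Define $\vartheta$ by $\hat\vartheta=\chi(\cdot/\tau_0)$, where $\chi\in C_c^\infty(-1,1)$ is fixed and equals $1$ near $0$. Since
\[
|\hat g_j(\tau)|=|\tau|^{-j-1}|1-\hat\zeta(\eta\tau)|\lesssim h^3|\tau|^{59-j},
\]
we have $|\sigma(g_j*\vartheta)|\lesssim Ah^3$. The remainder is $g_j-g_j*\vartheta=\tilde g_j-\tilde g_j*\zeta_\eta$, where $\tilde g_j=G_j-G_j*\vartheta$ satisfies $|\tilde g_j(E)|\lesssim\tau_0^{-j}(1+\tau_0|E|)^{-2}$. Every translate of $|\tilde g_j|$ has integral $O(B\tau_0^{-j-1})$ against $|\sigma|$. This proves \eqref{eq:taub}.

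By \eqref{eq:decay} and \eqref{eq:taub0}, the estimate applies to $\sigma_\phi$ with $\tau_0=t_0/h$ and $A,B\lesssim1$. With \eqref{eq:reduce}, this completes the proof.
\end{proof}

\subsection{The second term}
We return to the operator $T(\pp)+V$. Given a point $y$, a length $\ell$ and an energy $e$, we measure momenta in units of $k(e)$. The operator becomes $e\,\sH$, with
\begin{equation}\label{eq:rescale}
\sV(x)=\frac{V(y+\ell x)}e,\qquad h=\frac\hbar{\ell\,k(e)},\qquad\nu_y(G_j)=k(e)^3e^j\,\nu(G_j).
\end{equation}
For $s>0$, put
\[
\omega(s)=\frac d{ds}\int|\nabla T|^2\delta(T-s)\,dp=4\pi k(s)\,\frac{3m^2+2k(s)^2}{m^2+k(s)^2}.
\]

\begin{proposition}[Weyl's law at non-looping points]\label{prop:nonloop}
Let $y\in B_R$ be non-looping. Let $V=-u+w_\hbar$, where $w_\hbar$ and each of its derivatives tend to zero uniformly. Then the local spectral measure of $T(\pp)+V$ satisfies
\[
\nu_y(G_0)=n(-V(y))+o(\hbar).
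\]
If $w_\hbar=0$, then also
\[
\nu_y(G_1)=\int G_1(T-u(y))\,dp-\hbar^2\Big(\frac{\omega(u)\Delta u}{36}+\frac{\omega'(u)|\nabla u|^2}{72}\Big)(y)+o(\hbar^2).
\]
\end{proposition}

\begin{proof}
Rescale with $\ell=d(y)$ and $e=-V(y)$. We are then in the interior case, $h\sim\hbar$, and $\sT$, $\sV$ converge smoothly on compact subsets of the region corresponding to $\{|x|<R,\ p\ne0\}$. Since $G_1''=-\delta$, the stated coefficient is $\mathfrak s(G_1)$ in the original units. By \eqref{eq:reduce}, it suffices to find, for each large $t_1$, a cutoff $\phi$ such that
\begin{equation}\label{eq:goal}
\limsup_{h\to0}h^{-j-1}|\sigma_\phi(g_j)|\le C/t_1,
\end{equation}
with $C$ independent of $t_1$.

Consider the directions at $y$ that are radial, or whose trajectory returns to $y$ at some rescaled time $t_0\le|t|\le t_1$. They form a closed null subset of the sphere. So we can take $\phi=\phi_1+\phi_2$, with $0\le\phi_i\le1$ supported in a thin shell around $|p|=1$, such that the following hold for small $h$:
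\begin{itemize}
\item $\phi_1$ is supported in a cone of solid angle at most $1/t_1$;
\item the trajectories from $\{0\}\times\operatorname{supp}\phi_2$ stay in a fixed compact subset of the smooth region for $|t|\le t_1$, and stay uniformly away from $x=0$ for $t_0\le|t|\le t_1$.
\end{itemize}
Choose $\tilde\sH$ to agree with $\sH$ near this compact set. Then \eqref{eq:duhamel} holds for $\psi_{\phi_2}$ and $|t|\le t_1$. Since each $\psi_{\phi'}$ is microlocalized at $x=0$, \eqref{eq:decay} extends to $|\tau|\le t_1/h$ whenever one of the two cutoffs is $\phi_2$.

For fixed $\tau$, the WKB formula gives $\hat\sigma_{\phi_i}(\tau)=\int e^{-i\tau a}\phi_i^2\,dp+o(1)$. We use \eqref{eq:taub0} with $\tau_0=t_0/h$ for $i=1$ and with $\tau_0=t_1/h$ for $i=2$. By dominated convergence, the supremum there tends to $2\pi$ times the maximum of the density of the image of $\phi_i^2\,dp$ under the limiting symbol $a$. This is at most $C/t_1$ for $i=1$, and at most $C$ for $i=2$. For small $h$, therefore,
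\[
\sigma_{\phi_1}(I)\le Ch/t_1\quad(|I|\le h/t_0),\qquad\sigma_{\phi_2}(I)\le Ch/t_1\quad(|I|\le h/t_1).
\]
Apply \eqref{eq:taub} to $\sigma_{\phi_1}$ with $\tau_0=t_0/h$ and $B=C/t_1$. Since $|\sigma_\phi-\sigma_{\phi_1}|\le\sigma_{\phi_1}+2\sigma_{\phi_2}$, it also applies to $\sigma_\phi-\sigma_{\phi_1}$ with $\tau_0=t_1/h$ and $B=C$. Adding the two bounds gives \eqref{eq:goal}.
\end{proof}

\begin{proposition}[Two-term Weyl's law]\label{prop:weyl}
Let $\Pi=\one(H<0)$. Then $\|\rho_\Pi-\rho\|_\infty\lesssim\hbar$, $\|\rho_\Pi-\rho\|_1=o(\hbar)$, and
\[
\Trh(H\Pi)=\iint(T-u)\cQ\,dx\,dp+\frac{8\pi^3}{27}\hbar^2\int_{B_R}P^4\,\frac{3m^2+2P^2}{m^2+P^2}\,dx+o(\hbar^2).
\]
\end{proposition}

\begin{proof}
Let $\Delta_j(y)=\nu_y(G_j)-\int G_j(T-u(y))\,dp$, and define $d_\hbar$ by $d_\hbar k(d_\hbar)=\hbar$. In \eqref{eq:rescale}, take
\[
(\ell,e)=(d(y),|u(y)|)\quad\text{if }d(y)\ge d_\hbar,\qquad(\ell,e)=(d_\hbar,d_\hbar)\quad\text{otherwise}.
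\]
Then $e\sim\min\{\ell,1\}$, $k(e)^2\lesssim e$ and $h\lesssim1$. Assumption \ref{ass} holds uniformly in $y$; for large $|y|$ this uses $u=\mu+M/|x|$. There are three regions.
\begin{itemize}
\item If $y\in B_R$ and $d(y)\ge d_\hbar$, we are in the interior case by \eqref{eq:u}. Proposition \ref{prop:local} gives $|\Delta_j|\lesssim k(e)^3e^jh^{j+1}$.
\item If $d(y)<d_\hbar$, then $h=1$, and \eqref{eq:deep} gives the same bound.
\item If $y\notin B_R$ and $d(y)\ge d_\hbar$, then $v_0=1$, and \eqref{eq:deep} gives $|\Delta_j|\lesssim k(e)^3e^jh^4$.
\end{itemize}
Consequently
\[
|\Delta_0|\lesssim\hbar,\quad|\Delta_1|\lesssim\hbar^2d^{-1/2}\quad\text{in }B_{R+1},\qquad|\Delta_j(y)|\lesssim\hbar^4|y|^{-4}\quad\text{outside},
\]
and $\Delta_j(y)=O(\hbar^4)$ for each fixed $|y|>R$. We conclude by Lemma \ref{lem:loop}, Proposition \ref{prop:nonloop} and dominated convergence. Since $\omega(0+)=0$, an integration by parts shows that the coefficient of $\hbar^2$ is $-\frac1{72}\int_{B_R}\omega(u)\Delta u$, where $-\Delta u=\frac{16\pi^2}3P^3$.
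\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first fix the symmetries. If $m=0$, we dilate $\cQ_\hbar$ by a factor tending to $1$ so that $\mu_\hbar=\mu$. In both cases, we then translate $\cQ_\hbar$ so as to minimize $D(\rho_\hbar-\rho)$; this translation tends to $0$. The conclusions of Proposition \ref{prop:exist} and Lemma \ref{lem:reg} are unaffected. Put
\[
W_\hbar=\Phi_\hbar-\Phi-(\mu_\hbar-\mu),\qquad\text{so that}\qquad H_\hbar=H+W_\hbar+X_\hbar .
\]
The choice of translation gives
\begin{equation}\label{eq:orth}
\int W_\hbar\nabla\rho\,dx=0 .
\end{equation}

\begin{lemma}[Rate for the self-consistent field]\label{lem:rate}
We have $\|\rho_\hbar-\rho\|_\infty\lesssim\hbar$ and $\|W_\hbar\|_{C^1}+\|\rho_\hbar-\rho\|_1=o(\hbar)$.
\end{lemma}

\begin{proof}
Let $\epsilon=\hbar+\|W_\hbar\|_{C^1}$, which tends to $0$, and $\xi_\hbar=(\rho_\hbar-\rho)/\epsilon$. Lemma \ref{lem:response} and Proposition \ref{prop:weyl} give $\|\xi_\hbar\|_\infty\lesssim1$. Together with \eqref{eq:exterior}, this yields $\int_{|x|>R}|\xi_\hbar|\le C\delta+C_\delta\hbar$ for small $\delta$, so this integral tends to $0$. We have
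\begin{equation}\label{eq:W}
W_\hbar/\epsilon=c_\hbar-|x|^{-1}*\xi_\hbar,\qquad c_\hbar=(\mu-\mu_\hbar)/\epsilon,
\end{equation}
and letting $|x|\to\infty$ shows that $|c_\hbar|\le1$. Hence every sequence $\hbar\to0$ has a subsequence along which $W_\hbar/\epsilon\to w$ in the norm $\|\cdot\|_{C^1}$, where $\nabla w$ is uniformly continuous.

We claim that $\xi_\hbar(y)\to-n'(u(y))w(y)$ at every non-looping $y$. Fix $0<s<\frac12$ and a mollification $\tilde w$ of $w$ with $\|w-\tilde w\|_{C^1}\le s^3$. Let $H_0=H+\epsilon\tilde w$. Proposition \ref{prop:nonloop}, applied to $H_0$ and to $H_0\pm2s\epsilon$, gives
\[
\rho_{\Pi_0}(y)=\rho(y)-\epsilon\,n'(u(y))\tilde w(y)+o(\epsilon),\qquad\nu_y^0([-s\epsilon,s\epsilon])\le Cs\epsilon+o(\epsilon).
\]
For small $\hbar$ we have $\|W_\hbar-\epsilon\tilde w\|_{C^1}\le2s^3\epsilon$. So Lemma \ref{lem:response}, with $H_1=H_\hbar$, yields
\[
\limsup|\xi_\hbar(y)+n'(u(y))w(y)|\lesssim s^{1/2}.
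\]
Since $s$ is arbitrary, the claim follows. By Lemma \ref{lem:loop} and dominated convergence, $\xi_\hbar\to-n'(u)w$ in $L^1(\R^3)$.

Now pass to the limit in \eqref{eq:W}. We have $\int\xi_\hbar=0$ if $m=1$, and $c_\hbar=0$ if $m=0$. Thus Lemma \ref{lem:nondeg} gives $w=b\cdot\nabla u$. By \eqref{eq:orth}, $\int n'(u)(b\cdot\nabla u)^2=0$, so $w=0$. Since the sequence was arbitrary, $\|W_\hbar\|_{C^1}=o(\epsilon)$ and $\|\xi_\hbar\|_1\to0$. In particular $\epsilon=\hbar+o(\hbar)$, and the lemma follows.
\end{proof}

\begin{lemma}[Energy expansion]\label{lem:energy}
Let $\gamma_\hbar$ be states such that
\[
\Trh(\pp^2\gamma_\hbar)\lesssim1,\qquad\|\cW_{\gamma_\hbar}-\cQ\|_2\to0,\qquad D(\rho_{\gamma_\hbar}-\rho)+\Trh\big(H(\gamma_\hbar-\Pi)\big)=o(\hbar^2).
\]
Then
\[
\cE_m^\hbar(\gamma_\hbar)=\cE_m(\cQ)+\mu(\Trh\gamma_\hbar-M)+8\pi^3\hbar^2\int_{B_R}P^4\Big(1+\frac{3m^2+2P^2}{27(m^2+P^2)}\Big)dx+o(\hbar^2).
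\]
The hypotheses hold for $\gamma_\hbar=\cQ_\hbar$. Moreover, $\Trh(\cQ_\hbar-\Pi)^2\lesssim\hbar$.
\end{lemma}

\begin{proof}
By \eqref{eq:identity}, its classical analogue and Proposition \ref{prop:weyl}, only the exchange energy remains to be computed. With $F_\hbar(x,z)=\int\cW_{\gamma_\hbar}(x,p)e^{ip\cdot z}dp$, we have
\[
\Ex(\gamma_\hbar)=\frac{\hbar^2}2\iint\frac{|F_\hbar(x,z)|^2}{|z|}\,dx\,dz .
\]
By Plancherel's theorem, $F_\hbar$ converges in $L^2$ to $F=4\pi|z|^{-3}\big(\sin(P|z|)-P|z|\cos(P|z|)\big)$. By Hardy's inequality, $\iint|F_\hbar|^2|z|^{-2}\lesssim\Trh(\pp^2\gamma_\hbar)\lesssim1$. The Cauchy-Schwarz inequality then gives convergence with the weight $|z|^{-1}$. Since $\int_0^\infty(\sin t-t\cos t)^2t^{-5}dt=\frac14$, we get
\[
\Ex(\gamma_\hbar)=8\pi^3\hbar^2\int P^4dx+o(\hbar^2),
\]
and the expansion follows.

For $\cQ_\hbar$, the conditions on $\pp^2$, on the Wigner function and on $D$ follow from Lemmas \ref{lem:reg}, \ref{lem:husimi} and \ref{lem:rate}. Let $Z=\cQ_\hbar-\Pi$. Then $Z^2\le(1-\Pi)\cQ_\hbar(1-\Pi)+\Pi(1-\cQ_\hbar)\Pi$, and $\Trh(H_\hbar Z)\le0$ by \eqref{eq:linmin}. Therefore
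\begin{equation}\label{eq:Z}
0\le\Trh(|H|Z^2)\le\Trh(HZ)\le\|W_\hbar\|_\infty\|\rho_\hbar-\rho_\Pi\|_1+|\Trh(X_\hbar Z)| .
\end{equation}
The first term on the right is $o(\hbar^2)$, and the second is $O(\hbar^2)$ by \eqref{eq:X}. Lemma \ref{lem:cluster} and \eqref{eq:exterior} give $\Trh\one(|H|\le\hbar)\lesssim\hbar$. Hence
\[
\Trh Z^2\le\Trh\one(|H|\le\hbar)+\hbar^{-1}\Trh(|H|Z^2)\lesssim\hbar .
\]
Since $\Trh(X_\hbar^2)\lesssim\hbar^4$, the last term in \eqref{eq:Z} is in fact $O(\hbar^{5/2})$. So $\Trh(HZ)=o(\hbar^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m=1$. Existence is part of Proposition \ref{prop:exist}, and \eqref{eq:main} is Lemma \ref{lem:energy} with $\Trh\cQ_\hbar=M$. The rates for the density follow from Lemma \ref{lem:rate} by interpolation. They imply the rate for the potential, because $\||x|^{-1}*\xi\|_{\dot H^1\cap C^1}\lesssim\|\xi\|_1+\|\xi\|_4$. The Wigner functions converge by Proposition \ref{prop:exist} and Lemma \ref{lem:husimi}.
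\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Take $m=0$ and $M=\Mcm$, and write $K_*=\cK(\cQ_*)=\pi\int P^4=D(\rho)$.

\smallskip\noindent\textbf{Step 1 (The limit mass).}
We have $\frac43K_*=\int u\rho=\mu M+2K_*$, so $\mu M=-\frac23K_*$. The coefficient of $\hbar^2$ in Lemma \ref{lem:energy} is $8\pi^2\cdot\frac{29}{27}K_*=\beta K_*$. Thus
\[
0=\cE_0^\hbar(\cQ_\hbar)=\mu(\Mh-M)+\beta K_*\hbar^2+o(\hbar^2).
\]
So $\Mh=M(1+\frac32\beta\hbar^2+o(\hbar^2))$, which is $(i)$.

\smallskip\noindent\textbf{Step 2 (The massless energy at mass $\Mcm$).}
Let $0<\beta'<\beta$ and $\hbar'=\hbar(1+\beta'\hbar^2)^{1/2}$. If $\Trh\gamma\le M$ and $\hbar$ is small, then $\Tr^{\hbar'}\gamma\le\mathbf M^{\hbar'}$ by $(i)$, so $\cE_0^{\hbar'}(\gamma)\ge0$. For a fixed operator, the ratio $(D-\Ex)/\cK$ is proportional to $\hbar^2$. It follows that
\begin{equation}\label{eq:gap}
\cE_0^\hbar(\gamma)\ge(\beta-o(1))\hbar^2\cK(\gamma)\quad\text{uniformly for }\Trh\gamma\le M .
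\end{equation}

For the converse, let $\Gamma$ be the state of mass $M$ obtained by filling the lowest eigenfunctions of $H$, the last one possibly in part. By Proposition \ref{prop:weyl}, $\Trh\Pi=M+o(\hbar)$. By Proposition \ref{prop:nonloop} with $w_\hbar=0,\pm\hbar$ and Fatou's lemma, both $\Trh\one(-\hbar\le H<0)$ and $\Trh\one(0\le H<\hbar)$ are $\gtrsim\hbar$. Hence $|\Gamma-\Pi|\le\one(|H|\le\hbar)$ and $\Trh|\Gamma-\Pi|=o(\hbar)$.

So $\Trh(H(\Gamma-\Pi))=o(\hbar^2)$. By Lemma \ref{lem:cluster} and Proposition \ref{prop:weyl}, $\rho_\Gamma-\rho$ is $O(\hbar)$ in $L^\infty$ and $o(\hbar)$ in $L^1$. Also $\Trh(\pp^2\Gamma)\lesssim1$, and $\Trh(\Gamma-\cQ_\hbar)^2\to0$, so that $\cW_\Gamma\to\cQ_*$ in $L^2$. Lemma \ref{lem:energy} now gives
\begin{equation}\label{eq:trial}
\cE_0^\hbar(\Gamma)=(\beta+o(1))\hbar^2K_*,\qquad\cK(\Gamma)=\cE_0^\hbar(\Gamma)+D(\rho_\Gamma)-\Ex(\Gamma)\to K_* .
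\end{equation}

Given $N$, choose $\hbar$ with $(2\pi\hbar)^3N=M$. Then $\Gamma$ is a projection of rank $N$, and $8\pi^3\hbar^2=\tau_cN^{-2/3}$. The quotient in $(iii)$ equals $8\pi^3\hbar^2\cK/(\cK-\cE_0^\hbar)$. By \eqref{eq:gap} and \eqref{eq:trial}, $\kappa_N=8\pi^3\hbar^2(1+\beta\hbar^2+o(\hbar^2))$, which is $(iii)$.

\smallskip\noindent\textbf{Step 3 (Upper bound in $(ii)$).}
If $\gamma$ arises from $\gamma'$ by the dilation that multiplies momenta by $\Lambda$, then
\begin{equation}\label{eq:dilate}
\cE_1^\hbar(\gamma)+\Trh\gamma=\Lambda\,\cE_0^\hbar(\gamma')+\frac1\Lambda\Trh\big(j_\Lambda(\pp)\gamma'\big),\qquad j_\Lambda(p)=\frac1{\sqrt{\Lambda^{-2}+|p|^2}+|p|}.
\end{equation}
Here $j_\Lambda\le\Lambda$, and $j_\Lambda$ increases to $1/(2|p|)$ as $\Lambda\to\infty$.

Take $\gamma'=\Gamma$ and $\Lambda=1/\hbar$. The Husimi function of $\Gamma$ tends to $\cQ_*$ in $L^2$ and has mass $M$, so it converges in $L^1$. Thus the momentum distribution of $\Gamma$ converges weakly to that of $\cQ_*$. To control small momenta, let $\chi=\one_{B_{R+1}}$. From $\Gamma\le2\chi+2(1-\chi)\Gamma(1-\chi)$ and \eqref{eq:exterior}, we get
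\[
\Trh\big(\one(|\pp|\le\delta)j_\Lambda(\pp)\Gamma\big)\lesssim\int_{|p|\le\delta}\frac{dp}{|p|}+\Lambda\hbar^2\lesssim\delta^2+\hbar .
\]
Hence $\Trh(j_\Lambda(\pp)\Gamma)\to J/2$. By \eqref{eq:trial} and \eqref{eq:J}, $E^\hbar(M)\le-M+J\hbar+o(\hbar)$.

\smallskip\noindent\textbf{Step 4 (Lower bound, profile and existence in $(ii)$).}
Let $\cF=\cE_1^\hbar+\frac12\Trh$. Consider any states $\gamma$ with $\Trh\gamma\le M$ and $\cF(\gamma)\le-\frac12M+C\hbar$. Choose $\Lambda$ in \eqref{eq:dilate} so that $\cK(\gamma')=K_*$. Both terms on the right of \eqref{eq:dilate} are nonnegative. Hence both are $O(\hbar)$, and $\Trh\gamma=M-O(\hbar)$.

By \eqref{eq:gap}, $\Lambda\lesssim1/\hbar$. By Jensen's inequality and $j_\Lambda/\Lambda\ge(1+2\Lambda|p|)^{-1}$, also $\Lambda\gtrsim1/\hbar$. So $\cE_0^\hbar(\gamma')=O(\hbar^2)$. Lemmas \ref{lem:husimi} and \ref{lem:compact} show that, after translations, $f_{\gamma'}\to\cQ_*$ in $L^1$ and $\cW_{\gamma'}\to\cQ_*$ in $L^2$. In particular $\liminf\Trh(j_\Lambda(\pp)\gamma')\ge J/2$, and therefore
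\[
\cE_1^\hbar(\gamma)+\Trh\gamma\ge\frac{J\hbar}2\Big(\hbar\Lambda+\frac1{\hbar\Lambda}\Big)-o(\hbar).
\]
With Step 3, this proves the energy asymptotics. For minimizers it forces $\hbar\Lambda\to1$, which gives the limiting profile.

It remains to prove existence. For fixed small $\hbar$, we have just seen that a minimizing sequence for $\cF$ on $\{\Trh\gamma\le M\}$ has bounded $\cK$ and, after translations, only a small mass outside $B_{R+1}$. So Step 2 in the proof of Proposition \ref{prop:exist} applies with $\lambda=\frac12$ and gives a minimizer $\gamma$, with some chemical potential $\mu_\hbar$. The dilated state $\gamma'$ satisfies \eqref{eq:linmin} with kinetic symbol $T_{1/\Lambda}$ and chemical potential $\mu_\hbar/\Lambda$. Since $T_{1/\Lambda}\to|p|$ uniformly, Step 3 of that proof gives $\mu_\hbar/\Lambda\to\mu<0$. Hence $\mu_\hbar<-\frac12$ for small $\hbar$. So $\Trh\gamma=M$, and $\gamma$ is a minimizer of $E^\hbar(\Mcm)$.
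\end{proof}

\begin{thebibliography}{99}

\bibitem{Cal} A. P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 1092--1099.

\bibitem{CL} E. C\'ardenas and L. Lafleche, \emph{Commutator estimates and quantitative local Weyl's law for Schr\"odinger operators with non-smooth potentials}, arXiv:2501.01381.

\bibitem{C} S. Chandrasekhar, \emph{The maximum mass of ideal white dwarfs}, Astrophys. J. \textbf{74} (1931), 81--82.

\bibitem{CGNO} B. Chen, Y. Guo, P. T. Nam and D. H. Ou Yang, \emph{Mass-critical neutron stars in the Hartree-Fock and Hartree-Fock-Bogoliubov theories}, arXiv:2504.16462.

\bibitem{DK} C. Davis and W. M. Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.

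\bibitem{DG} J. J. Duistermaat and V. W. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. \textbf{29} (1975), 39--79.

\bibitem{FS2} C. Fefferman and L. Seco, \emph{Aperiodicity of the Hamiltonian flow in the Thomas-Fermi potential}, Rev. Mat. Iberoamericana \textbf{9} (1993), 409--551.

\bibitem{FS} C. Fefferman and L. Seco, \emph{On the Dirac and Schwinger corrections to the ground-state energy of an atom}, Adv. Math. \textbf{107} (1994), 1--185.

\bibitem{HJS} Y. Hong, S. Jin and J. Seok, \emph{Semiclassical equivalence of two white dwarf models as ground states of the relativistic Hartree-Fock and Vlasov-Poisson energies}, arXiv preprint, January 2024.

\bibitem{I} V. Ivrii, \emph{Asymptotics of the ground state energy in the relativistic settings}, arXiv:1707.07014.

\bibitem{IS} V. Ivrii and I. M. Sigal, \emph{Asymptotics of the ground state energies of large Coulomb systems}, Ann. of Math. \textbf{138} (1993), 243--335.

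\bibitem{JS} J. Jang and J. Seok, \emph{Kinetic description of stable white dwarfs}, Kinet. Relat. Models \textbf{15} (2022), 605--620.

\bibitem{KTZ} H. Koch, D. Tataru and M. Zworski, \emph{Semiclassical $L^p$ estimates}, Ann. Henri Poincar\'e \textbf{8} (2007), 885--916.

\bibitem{LeLe} E. Lenzmann and M. Lewin, \emph{Minimizers for the Hartree-Fock-Bogoliubov theory of neutron stars and white dwarfs}, Duke Math. J. \textbf{152} (2010), 257--315.

\bibitem{LO} E. H. Lieb and S. Oxford, \emph{Improved lower bound on the indirect Coulomb energy}, Int. J. Quantum Chem. \textbf{19} (1981), 427--439.

\bibitem{LSe} E. H. Lieb and R. Seiringer, \emph{The Stability of Matter in Quantum Mechanics}, Cambridge University Press, 2010.

\bibitem{LY} E. H. Lieb and H.-T. Yau, \emph{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}, Comm. Math. Phys. \textbf{112} (1987), 147--174.

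\bibitem{LS} J.-E. Lin and W. A. Strauss, \emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal. \textbf{30} (1978), 245--263.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, I}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{N} D.-T. Nguyen, \emph{Blow-up profile of neutron stars in the Hartree-Fock-Bogoliubov theory}, Calc. Var. Partial Differential Equations \textbf{58} (2019), Paper No. 202.

\bibitem{Saf} Yu. G. Safarov, \emph{Asymptotics of the spectral function of a positive elliptic operator without the nontrapping condition}, Funct. Anal. Appl. \textbf{22} (1988), 213--223.

\bibitem{Sch} J. Schwinger, \emph{Thomas-Fermi model: the second correction}, Phys. Rev. A \textbf{24} (1981), 2353--2361.

\bibitem{SZ} C. D. Sogge and S. Zelditch, \emph{Riemannian manifolds with maximal eigenfunction growth}, Duke Math. J. \textbf{114} (2002), 387--437.

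\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Z} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}
\end{document}
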